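\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\htf}{\mathrm{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
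\newcommand{\sN}{\mathscr{N}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}

\begin{document}
\title[Sign-free 3D equations from PBW bases]
{Sign-free tetrahedron and 3D reflection equations\\ from PBW bases of all basic quantum superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoneyama derived tetrahedron and 3D reflection equations from transition matrices of PBW bases of quantum superalgebras of types A and B. For six of the fourteen Dynkin diagrams he treated, the equations contain nonlocal signs. We remove these signs, and show more generally that every Dynkin diagram of every basic Lie superalgebra, in any rank, yields equations of tetrahedron type on an ordinary tensor product of Fock spaces. The equations are given explicitly for types A and B and for $D(2,1;\alpha)$. The last case is a two-parameter extension of an equation of Bazhanov and Sergeev. We also find a closed formula for Yoneyama's 3D Z, prove his conjecture on its crystal limit, and show that a crystal limit exists exactly when the off-diagonal entries of the symmetrized Cartan matrix are nonpositive.
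\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
The tetrahedron equation \cite{Zam80} and its boundary version, the 3D reflection equation \cite{IK97}, have the form
\begin{align}
R_{123}R_{145}R_{246}R_{356}&=R_{356}R_{246}R_{145}R_{123},\label{te}\\
R_{456}R_{489}J_{3579}R_{269}R_{258}J_{1678}J_{1234}&=J_{1234}J_{1678}R_{258}R_{269}J_{3579}R_{489}R_{456}.\label{tre}
\end{align}
Factors with different subscripts may be different operators, but the same operators must occur on both sides. Solutions on bosonic Fock spaces arise as intertwiners for quantum coordinate rings \cite{KV94,KO12,KO13}, and Kuniba, Okado and Yamada \cite{KOY13} identified these intertwiners with transition matrices of PBW bases. From that viewpoint the spaces are labelled by the positive roots of $A_3$ or $B_3$, and the factors by subsystems of rank 2.

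Yoneyama \cite{Yon21} carried the PBW construction over to quantum superalgebras of types A and B. In rank 2 he found eight operators $\sR,\sL,\sM,\sN,\sJ,\sX,\sY,\sZ$, among them the operator $\sL$ of Bazhanov and Sergeev \cite{BS06}. His main results in rank 3 \cite[Theorems 4.10 and 5.17]{Yon21} are identities of the shape \eqref{te} and \eqref{tre} in which the summands carry signs coupling indices of different operators.

\subsection{Motivation}
For three diagrams of type A and three of type B these signs are nontrivial, so the identities are not instances of \eqref{te} or \eqref{tre}. Yoneyama asked whether the signs can be eliminated, and whether one of his identities accounts for the four-$\sL$ equation of \cite{BS06}. He also left open a formula for $\sZ$ and conjectured that it has a crystal limit \cite[Section 6.1 and Conjecture 6.8]{Yon21}.

His proofs rest on higher-order relations checked type by type. We look for a reason for the equations that does not depend on the type, the diagram or the rank.

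\subsection{Main achievements}
Let $\g$ be a basic Lie superalgebra with any choice of simple roots. A \emph{flat} is the set of reduced positive roots in a plane spanned by roots. Two convex orders of the roots are connected by \emph{flips}, each of which reverses one flat. A \emph{sweep} is a sequence of flips that reverses the whole order and uses every flat once. Let $F_\beta$ be the fermionic Fock space if $\beta$ is isotropic, and the bosonic one otherwise.

\begin{thmA}[Theorem \ref{main}]
After a sign twist of the multiplication of $U_q^+(\g)$, the root vectors can be normalized so that the transition matrix of a flip at $\Gamma$ is an operator $T_\Gamma$ on $\bigotimes_{\beta\in\Gamma}F_\beta$ that depends only on the ordered flat $\Gamma$. It is the identity if $|\Gamma|=2$. For every sweep $\Gamma_1,\dots,\Gamma_k$,
\begin{equation}\label{gte}
T_{\Gamma_1}T_{\Gamma_2}\cdots T_{\Gamma_k}=T_{\Gamma_k}\cdots T_{\Gamma_2}T_{\Gamma_1}
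\end{equation}
holds on the ordinary tensor product $\bigotimes_\beta F_\beta$.
\end{thmA}

In rank 3, \eqref{gte} takes five shapes. We count only the factors with $|\Gamma|\geq3$.
\begin{center}
\begin{tabular}{c|ccccc}\hline
$\g$ & type A & $D(2,1;\alpha)$ & $\osp(2|4)$ & type B, $\mathfrak{sp}(6)$ & $G(3)$\\\hline
spaces & 6 & 7 & 8 & 9 & 13\\
factors on each side & 4 & 6 & 7 & 7 & 16\\\hline
\end{tabular}
\end{center}
The first and fourth columns are \eqref{te} and \eqref{tre}.

\begin{thmB}[Theorems \ref{AB} and \ref{D21}]
For every Dynkin diagram of type A or B and rank 3, equation \eqref{te} or \eqref{tre} holds without signs for the explicit operators \eqref{ABdef}. For $D(2,1;\alpha)$ one obtains, with independent parameters $u$ and $v$,
\begin{equation}\label{Deq}
\begin{split}
&\sM(v)_{123}\sM(v)_{145}\sN(uv)_{275}\sL(u)_{246}\sL(u)_{356}\sN(uv)_{374}\\
&\qquad=\sN(uv)_{374}\sL(u)_{356}\sL(u)_{246}\sN(uv)_{275}\sM(v)_{145}\sM(v)_{123}.
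\end{split}
\end{equation}
\end{thmB}

At $uv=1$, equation \eqref{Deq} contains Yoneyama's signed identity for the distinguished diagram of $\gl(2|2)$. At $uv=-1$ it contains the sign-free one, from which we derive the Bazhanov--Sergeev equation.

\begin{thmC}[Theorems \ref{Zformula}, \ref{conj} and \ref{crystal}]
The operator $\sZ(q)$ equals $\sJ(-q)$ up to explicit diagonal factors, and Yoneyama's conjecture holds. For any $\g$ with a real-valued invariant form, the PBW bases can be rescaled so that all transition matrices converge as $q\to0$ if and only if $(\alpha_i,\alpha_j)\leq0$ for all $i\ne j$. In that case every $T_\Gamma$, suitably normalized, tends to a signed bijection.
\end{thmC}

Several ingredients come from earlier work. Sergeev \cite{Ser09} obtained tetrahedron equations for all parity patterns of type A in \emph{graded} tensor products. Twisting of Nichols algebras is standard \cite{AS02}. The twist we use for the classical series gives the parameters $q$ and $-q^{-1}$ of the generalized quantum groups of \cite{KOS15}, and the link between $\osp(1|2n)$ and $\mathfrak{so}(2n+1)$ behind the formula for $\sZ$ is the twistor of \cite{CFLW14}. Lemma \ref{slope} is a Harder--Narasimhan factorization of a familiar kind \cite{Rei03,BKT14,Neg21}.

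Recently Finkelberg, Travkin, Wan and Yang \cite{FTWY26} normalized the Lusztig isomorphisms of all basic quantum superalgebras so that the braid relations hold strictly, using the classical limit to fix signs. This is the closest result to the normalization in Theorem A. What \eqref{gte} requires is that a flat contribute the same operator wherever it occurs, and that commuting pairs contribute nothing. We prove this with orthogonal projections, and use neither Lusztig isomorphisms nor a classical limit for Theorem A. Canonical bases for particular superalgebras were constructed in \cite{CHW16,Cla16}, and the obstruction in Theorem C is visible in Clark's discussion of $\gl(2|2)$ \cite{Cla16}.

\subsection{Outline}
Section \ref{sec2} sets up the algebras, the twist and the operators of rank 2. Section \ref{sec3} proves Theorem A. Section \ref{sec4} gives the explicit equations and the formula for $\sZ$. Section \ref{sec5} treats the crystal limit.

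\section{Quantum superalgebras and 3D operators}\label{sec2}
\subsection{Root data}\label{sec21}
Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$ with $n\geq1$, $D(2,1;\alpha)$, $G(3)$, $F(4)$, or a finite-dimensional simple Lie algebra, with $r\geq2$ simple roots. Write $Q$ for the root lattice, $p$ for the parity, $(\cdot,\cdot)$ for the invariant form, and $\Phi$ for the set of reduced roots, that is, roots $\beta$ such that $\beta/2$ is not a root.

We use the following standard facts \cite{Kac77,CW12}. The hyperplanes $\beta^\perp$ cut $\mathfrak a=\mathrm{Hom}(Q,\mathbb R)$ into simplicial chambers. The walls of a chamber give a simple system, which is a basis of $Q$ with connected Dynkin diagram. If $\beta\neq\gamma$ belong to a simple system and $(\beta,\beta)\ne0$, then $2(\beta,\gamma)/(\beta,\beta)\in\mathbb Z_{\leq0}$, and the reflection in $\beta$ preserves $\Phi$.

Fix any chamber $C_0$, with simple roots $\alpha_1,\dots,\alpha_r$, positive reduced roots $\Phi^+$ and height function $\htf\in C_0$. The two extreme roots $\beta_1,\beta_2$ of a flat $\Gamma\subset\Phi^+$ are called its simple roots. A point $\xi\in\mathfrak a$ is \emph{regular for} a flat, or for a single root, if it vanishes there and on no other element of $\Phi^+$.

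If $\xi$ is regular for $\Gamma$ and $\varepsilon>0$ is small, the simple system of the chamber containing $\xi+\varepsilon\,\htf$ contains $\beta_1$ and $\beta_2$. So $\Gamma$ is the positive system of a Dynkin subdiagram of rank 2. If $|\Gamma|\geq3$, this is a diagram of $\mathfrak{sl}(3)$, $\mathfrak{sl}(2|1)$, $\mathfrak{so}(5)$, $\osp(3|2)$, $\osp(1|4)$ or $G_2$, with a rescaled form.

A \emph{panel} of $\beta$ is a connected component of the set of points regular for $\beta$. A minimal gallery from $C_0$ to $-C_0$ crosses one panel of each $\beta\in\Phi^+$, and the resulting order on $\Phi^+$ is called \emph{convex}. These orders correspond to the reduced expressions of the longest element of the Weyl groupoid.

Suppose the roots of a flat $\Gamma$ are consecutive in a convex order. Since the chambers are simplicial, the gallery goes halfway round a face of codimension two in $\Gamma^\perp$. Going round the other half reverses $\Gamma$ and changes no other panel. This is the \emph{flip} at $\Gamma$. Any two convex orders are connected by flips \cite{Del72,HY08}. Sweeps exist: order the roots by $(\xi\cos t+\eta\sin t)(\beta)/h(\beta)$ for generic $\xi,\eta\in\mathfrak a$ and $h\in C_0$, and let $t$ run from $0$ to $\pi$.

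\subsection{The nilpotent subalgebra}
We work over the fraction field of the group algebra $\bigoplus_{a\in\mathbb C}\mathbb Cq^a$. Let $\chi$ be a symmetric bicharacter of $Q$, and grade the free algebra on $e_1,\dots,e_r$ by $|e_i|=\alpha_i$. Give its tensor square the product
\[
(x\otimes y)(x'\otimes y')=\chi(|y|,|x'|)\,xx'\otimes yy',
\]
and let $\Delta$ be the algebra map with $\Delta e_i=e_i\otimes1+1\otimes e_i$. There is a unique symmetric form with
\[
\la1,1\ra=1,\qquad\la e_i,e_j\ra=\delta_{ij},\qquad\la x,yz\ra=\la\Delta x,y\otimes z\ra,
\]
for which different degrees are orthogonal. On two words it is the sum, over the permutations carrying one to the other, of the product of the values of $\chi$ on the inverted pairs of letters.

The quotient $U(\chi)$ by the radical is a graded braided Hopf algebra, the Nichols algebra of $\chi$. Reversal of words is an isometric anti-automorphism $\tau$ of $U(\chi)$. For
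\[
\chi_s(\lambda,\mu)=(-1)^{p(\lambda)p(\mu)}q^{-(\lambda,\mu)}
\]
we have $U(\chi_s)=U_q^+(\g)$. Put $h_\beta=1+e^\beta$ if $(\beta,\beta)=0$, and $h_\beta=(1-e^\beta)^{-1}$ otherwise. We need only the following consequence of the PBW theorem.

\begin{theorem}[\cite{Yam94,Hec06}]\label{char}
For every choice of the chamber $C_0$, $\ch U(\chi_s)=\prod_{\beta\in\Phi^+}h_\beta$.
\end{theorem}

Yamane proves this for the diagrams he considers, and Heckenberger's reflections carry it to all simple systems. See also \cite[Section 2.9]{FTWY26}.

\subsection{The sign twist}
\begin{lemma}\label{twist}
Let $\sigma$ be a $\{\pm1\}$-valued bicharacter and $\chi'(\lambda,\mu)=\chi(\lambda,\mu)\sigma(\lambda,\mu)\sigma(\mu,\lambda)$. Then $e_i\mapsto e_i$ defines an isometric isomorphism from $U(\chi')$ onto $U(\chi)$ equipped with the product $x*y=\sigma(|x|,|y|)xy$.
\end{lemma}
\begin{proof}
The map multiplies a word $w=e_{i_1}\cdots e_{i_n}$ by $\sigma(w)=\prod_{k<l}\sigma(\alpha_{i_k},\alpha_{i_l})$. The permutation formula gives $\la w,w'\ra_{\chi'}=\sigma(w)\sigma(w')\la w,w'\ra_\chi$, so the radicals correspond.
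\end{proof}

For $\gl$ and $\osp$, write $\lambda=\sum\lambda_i\eb_i$ in the usual orthogonal basis. Here $\eb_i$ has parity $p_i$, and $(\eb_i,\eb_i)$ is a fixed multiple of $(-1)^{p_i}$. Set
\begin{equation}\label{chi0}
\chi_0(\lambda,\mu)=(-1)^{\sum_ip_i\lambda_i\mu_i}q^{-(\lambda,\mu)}.
\end{equation}
This is the twist of $\chi_s$ by $\sigma(\lambda,\mu)=(-1)^{\sum_{i<j}p_ip_j\lambda_i\mu_j}$. For the other algebras set $\chi_0=\chi_s$. By Lemma \ref{twist}, Theorem \ref{char} also holds for $\chi_0$.

\begin{lemma}\label{good}
If $\beta\ne\gamma$ in $\Phi^+$ and $(\beta,\gamma)=0$, then $\chi_0(\beta,\gamma)=1$.
\end{lemma}
\begin{proof}
In the classical series, two roots sharing exactly one index are not orthogonal. If they share none, the claim is clear. If they share two, they are $\eb_i-\eb_j$ and $\eb_i+\eb_j$ up to sign. Orthogonality then forces $p_i=p_j$, and the sign in \eqref{chi0} is $+1$.

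For the exceptional superalgebras it suffices to see that non-proportional odd roots are never orthogonal.
\begin{itemize}
\item In $D(2,1;\alpha)$ the odd roots are $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, with $\sum(\epsilon_i,\epsilon_i)=0$. The products are $\pm2(\epsilon_i,\epsilon_i)\neq0$.
\item In $F(4)$ they are $\pm\frac12(\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)$, with $(\delta,\delta)=-3$ and $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The products are $\pm\frac12,\pm1,\pm\frac32$.
\item In $G(3)$ they are $\pm(\delta+\mu)$, where $\mu$ is zero or a short root of $G_2$, $(\delta,\delta)=-2$, and short roots have square length $2$. Here $(\mu,\mu')=2$ only if $\mu=\mu'$.\qedhere
\end{itemize}
\end{proof}

\subsection{Operators of rank 2}\label{sec24}
Put $[x,y]=xy-\chi(|x|,|y|)yx$. In rank 2, write $x=e_1$, $y=e_2$ and $\chi_{ij}=\chi(\alpha_i,\alpha_j)$. Define matrices by
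\begin{align}
y^a[x,y]^bx^c&=\sum T^{a,b,c}_{i,j,k}\,x^k[y,x]^jy^i,\label{rkA}\\
y^a[[x,y],y]^b[x,y]^cx^d&=\sum T^{a,b,c,d}_{i,j,k,l}\,x^l[y,x]^k[y,[y,x]]^jy^i,\label{rkB}
\end{align}
where the exponents at isotropic roots are $0$ or $1$. Upper indices label rows, so successive changes of basis are multiplied from left to right. All sums are finite because degrees are conserved. We name the matrices as follows.
\begin{center}
\begin{tabular}{c|c||c|c}\hline
\eqref{rkA} & $(\chi_{11},\chi_{12},\chi_{22})$ & \eqref{rkB} & $(\chi_{11},\chi_{12},\chi_{22})$\\\hline
$\hat\sR(u)$ & $(u^{-2},u,u^{-2})$ & $\hat\sJ(u)$ & $(u^{-2},u,u^{-1})$\\
$\hat\sL(u)$ & $(u^{-2},u,-1)$ & $\hat\sX(u)$ & $(-1,u,u^{-1})$\\
$\hat\sM(u)$ & $(-1,u,u^{-2})$ & $\hat\sY(u)$ & $(-1,-u,-u^{-1})$\\
$\hat\sN(u)$ & $(-1,-u,-1)$ & $\hat\sZ(u)$ & $(u^{-2},u,-u^{-1})$\\\hline
\end{tabular}
\end{center}

The operators of \cite{Yon21}, written without hats, use divided powers. In \eqref{rkA} this means that each bosonic $n$th power is divided by $[n]_u!$, where $[n]_u=(u^n-u^{-n})/(u-u^{-1})$. In \eqref{rkB} the double brackets are in addition divided by $u^{1/2}+u^{-1/2}$; see \eqref{nu} for the two cases we need.

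Explicit formulas for all of them except $\sZ$ are in \cite{Yon21}. In particular $\sM^{a,b,c}_{i,j,k}=\sL^{c,b,a}_{k,j,i}$, and the nonzero entries of $\sL(u)$ and $\sN(u)$ are
\begin{gather}
\sL^{0,0,k}_{0,0,k}=\sL^{1,1,k}_{1,1,k}=\sL^{1,0,k+1}_{0,1,k}=1,\quad
\sL^{0,1,k}_{0,1,k}=-u^{k+1},\quad\sL^{1,0,k}_{1,0,k}=u^k,\quad\sL^{0,1,k-1}_{1,0,k}=1-u^{2k},\label{L}\\
\begin{gathered}
\sN^{0,j,1}_{0,j,1}=\sN^{1,j,0}_{1,j,0}=1,\quad\sN^{0,j,0}_{0,j,0}=u^j,\quad\sN^{1,j,1}_{1,j,1}=-u^{j+1},\\
\sN^{0,j+1,0}_{1,j,1}=u^j(1-u^2),\quad\sN^{1,j-1,1}_{0,j,0}=[j]_u.
\end{gathered}\label{N}
\end{gather}

For homogeneous $z$ of degree $\lambda$, let $\supp z$ be the set of $\mu$ such that $\Delta z$ has a nonzero component of bidegree $(\mu,\lambda-\mu)$.

\begin{lemma}\label{norms}
The supports of $z=[y,x]$ and of $[y,z]$ contain only their own degrees and multiples of $|y|$. Moreover, for arbitrary values of $\la x,x\ra$ and $\la y,y\ra$,
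\[
\la z,z\ra=(1-\chi_{12}^2)\la x,x\ra\la y,y\ra,\qquad
\la[y,z],[y,z]\ra=(1+\chi_{22})(1-\chi_{22}\chi_{12}^2)\la y,y\ra\la z,z\ra.
\]
\end{lemma}
\begin{proof}
We have $\Delta z=z\otimes1+1\otimes z+(1-\chi_{12}^2)\,y\otimes x$. In $[\Delta y,\Delta z]$ the terms $z\otimes y$ cancel, and the component with left degree $|y|$ is $(1+\chi_{22})(1-\chi_{22}\chi_{12}^2)\,y\otimes z$. Thus $z\perp xy$ and $[y,z]\perp zy$, and the norms equal $\la z,yx\ra$ and $\la[y,z],yz\ra$.
\end{proof}

\section{PBW bases and the general equation}\label{sec3}
In this section $U=U(\chi_0)$.

\subsection{Slope subalgebras}
For $x\in U_\lambda$, we have $\mu\in\supp x$ exactly when $x$ is not orthogonal to $U_\mu U_{\lambda-\mu}$. Clearly $\supp(xy)\subset\supp x+\supp y$. If $\sum_a x'_a\otimes x''_a$ is the component of $\Delta x$ with left degree $\mu$, written with the least number of terms, then coassociativity gives
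\begin{equation}\label{coass}
\supp x'_a\subset\supp x,\qquad\mu+\supp x''_a\subset\supp x.
\end{equation}

For $\xi\in\mathfrak a$, let $S_\xi$ be spanned by the homogeneous $x$ with $\xi(|x|)=0$ and $\xi\geq0$ on $\supp x$. It is a subalgebra. Let $\Delta_\xi$ be the part of $\Delta$ whose left degrees are killed by $\xi$. By \eqref{coass}, $\Delta_\xi$ is an algebra map $S_\xi\to S_\xi\otimes S_\xi$, and
\begin{equation}\label{trunc}
\la x,yz\ra=\la\Delta_\xi x,y\otimes z\ra\qquad(x,y,z\in S_\xi).
\end{equation}
Since only finitely many $\mu$ lie between $0$ and $\lambda$, we also have
\begin{equation}\label{semi}
S_{\xi',\lambda}\subset S_{\xi,\lambda}\qquad\text{if $\xi(\lambda)=\xi'(\lambda)=0$ and $\xi'$ is close to $\xi$}.
\end{equation}

\begin{lemma}\label{slope}
Put $S^t=S_{\xi-t\,\htf}$. Multiplication in increasing order of $t\in\mathbb R$ is an isometric isomorphism $\bigotimes_tS^t\to U$. The form is nondegenerate on $S_\xi$, and $\ch S_\xi=\prod_{\beta\in\Phi^+,\ \xi(\beta)=0}h_\beta$.
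\end{lemma}
\begin{proof}
Call $\xi(\mu)/\htf(\mu)$ the slope of a nonzero degree $\mu$. Let $U^{\geq t}$ and $U^{>t}$ be the subalgebras spanned by the homogeneous $x$ for which all nonzero elements of $\supp x$ have slope $\geq t$ and $>t$, respectively.

We claim that $U^{\geq t}=S^tU^{>t}$. Let $x\in U^{\geq t}$ be homogeneous, and let $n$ be the largest height of an element of $\supp x$ of slope $t$. If there is none, put $n=0$; then $x\in U^{>t}$. Otherwise let $\sum x'_a\otimes x''_a$ be the part of $\Delta x$ whose left degrees have slope $t$ and height $n$. By \eqref{coass} and the maximality of $n$, we may take $x'_a\in S^t$ and $x''_a\in U^{>t}$. In $\Delta(\sum x'_ax''_a)$ a left degree of slope $t$ receives no contribution from $x''_a$. So it has height at most $n$, and the part of height $n$ is $\sum x'_a\otimes x''_a$. Hence $x-\sum x'_ax''_a$ has smaller $n$, and the claim follows by induction. Only finitely many slopes occur below a given degree, so multiplication is surjective.

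Next let $x,x'\in S^t$ and $y,y'\in U^{>t}$ be homogeneous. In $\la\Delta(x)\Delta(y),x'\otimes y'\ra$, the left degree must have slope $t$ or be zero. This forces the left factor of $\Delta y$ to be a scalar, and the right factor of $\Delta x$ to have slope $t$ or degree zero. The degree of that right factor must lie in $\supp y'$, so it is zero. Thus $\la xy,x'y'\ra=\la x,x'\ra\la y,y'\ra$, and multiplication preserves the forms.

By surjectivity, the radical of $S^t$ lies in the radical of $U$, which is zero. So the form on $\bigotimes S^t$ is nondegenerate and multiplication is injective. Finally, a series with constant term $1$ factors uniquely into series supported on single slopes, so Theorem \ref{char} gives $\ch S^0$.
\end{proof}

For $\xi(\lambda)=0$, let $\pi_\xi:U_\lambda\to S_{\xi,\lambda}$ be the orthogonal projection.

\begin{lemma}\label{proj}
\textup{(1)} The map $\pi_\xi$ is an algebra homomorphism on $\bigoplus_{\xi(\lambda)=0}U_\lambda$.

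\textup{(2)} If $\xi(\lambda)=\zeta(\lambda)=0$ and $\eta$ lies on the segment from $\xi$ to $\zeta$, then $\pi_\zeta\pi_\eta=\pi_\zeta$ on $S_{\xi,\lambda}$.
\end{lemma}
\begin{proof}
(1) By the definition of $S_\xi$, the kernel in degree $\lambda$ is $\sum_{\xi(\mu)<0}U_\mu U_{\lambda-\mu}$. These spaces form a two-sided ideal, complementary to the subalgebra $S_\xi$.

(2) Apply Lemma \ref{slope} to $\eta$. It writes $U_\lambda$ as the orthogonal sum of $S_{\eta,\lambda}$ and of spaces $S^{t_1}_{\lambda_1}\cdots S^{t_k}_{\lambda_k}$ with $k\geq2$ and $\eta(\lambda_1)<0$. Suppose $x\in S_{\xi,\lambda}$ and $z\in S_{\zeta,\lambda}$ both have a nonzero component in such a space. Then $\lambda_1\in\supp x\cap\supp z$, so $\xi(\lambda_1)\geq0$ and $\zeta(\lambda_1)\geq0$, which contradicts $\eta(\lambda_1)<0$. Hence $\la x,z\ra=\la\pi_\eta x,\pi_\eta z\ra=\la\pi_\eta x,z\ra$.
\end{proof}

\subsection{Root vectors and flats}\label{sec32}
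If $\xi$ is regular for $\beta$, then $S_{\xi,\beta}$ is a line. By \eqref{semi} it depends only on the panel $P\ni\xi$, and we denote it by $\ell_P$. A nonzero $E\in\ell_P$ is a \emph{root vector}. It has nonzero norm and is primitive for $\Delta_\xi$, so \eqref{trunc} gives
\begin{equation}\label{power}
\la E^n,E^n\ra=\la E,E\ra^n\prod_{k=1}^n\bigl(1+\chi_0(\beta,\beta)+\dots+\chi_0(\beta,\beta)^{k-1}\bigr).
\end{equation}
Thus the powers $E^n$ form a basis of $S_\xi$, where $n\in\{0,1\}$ if $\beta$ is isotropic and $n\geq0$ otherwise. Let $F_\beta$ be the space with a basis indexed by these $n$. The \emph{PBW monomials} of a convex order are the ordered products of powers of root vectors of the panels crossed.

For a Lie algebra, these root vectors are proportional to Lusztig's. Indeed, let $\xi$ lie in the $k$th panel. The kernel of $\pi_\xi$ lies in the right ideal spanned by Lusztig's PBW monomials that involve one of the first $k-1$ roots, and his PBW basis is orthogonal \cite[Chapters 38 and 40]{Lus93}.

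Now let $\xi$ be regular for a flat $\Gamma$ with simple roots $\beta_1,\beta_2$. Each $\beta\in\Gamma$ has two panels $P^\pm(\xi,\beta)$ adjacent to $\xi$. They contain $\xi\pm\varepsilon\eta$, where $\eta(\beta)=0$ and $\eta(\beta_1)<\eta(\beta_2)$. A gallery going halfway round $\xi$ crosses the panels $P^+$ if it crosses $\beta_1$ first, and the panels $P^-$ otherwise. For $\beta=a\beta_1+b\beta_2\in\Gamma$, put
\[
\kappa_\Gamma(\beta)=q^{-\binom a2(\beta_1,\beta_1)-ab(\beta_1,\beta_2)-\binom b2(\beta_2,\beta_2)}.
\]

\begin{lemma}\label{flat}
\textup{(1)} The algebra $S_\xi$ is generated by the lines $S_{\xi,\beta_1}$ and $S_{\xi,\beta_2}$. It is isomorphic to the rank 2 algebra $U(\chi_0|_\Gamma)$, with the standard form except for the norms of the two generators. The lines $\ell_{P^\pm(\xi,\beta)}$ are the root lines of this algebra. The ordered monomials on either side form an orthogonal basis of $S_\xi$.

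\textup{(2)} For root vectors $E^\pm$ of $P^\pm(\xi,\beta)$,
\[
\la E^+,E^-\ra^2=\kappa_\Gamma(\beta)^2\la E^+,E^+\ra\la E^-,E^-\ra.
\]
\end{lemma}
\begin{proof}
(1) By Lemma \ref{slope}, $\ch S_\xi=\prod_{\beta\in\Gamma}h_\beta$. So the two spaces are lines, and their generators have nonzero norms and are primitive for $\Delta_\xi$. By \eqref{trunc}, the map from the free algebra on two letters to $S_\xi$ pulls the form back to the standard one, with these norms. Its kernel therefore lies in the radical. Theorem \ref{char}, applied to the chamber of $\xi+\varepsilon\,\htf$, gives $\ch U(\chi_0|_\Gamma)=\ch S_\xi$. Hence the map is onto and its kernel is the radical.

By \eqref{semi}, $\ell_{P^\pm}\subset S_\xi$. This line is orthogonal to $S_{\xi,\mu}S_{\xi,\beta-\mu}$ whenever $\pm\eta(\mu)<0$, so it is the root line in rank 2. The last assertion follows from Lemma \ref{slope} in rank 2 and \eqref{power}.

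(2) We work in the rank 2 algebra. The isometry $\tau$ exchanges the two root lines, so we may take $E^+=E$ and $E^-=\tau E$. The antipode $\mathsf S$ satisfies $\mathsf S(e_i)=-e_i$ and $\mathsf S(xy)=\chi_0(|x|,|y|)\mathsf S(y)\mathsf S(x)$. In degree $\beta$ it therefore equals $\pm\kappa_\Gamma(\beta)\tau$.

The antipode axiom gives $\mathsf S(E)+E=-\sum\mathsf S(E')E''$, summed over the terms $E'\otimes E''$ of $\Delta E$ with $|E'|\neq0,\beta$. Since $\beta$ is a primitive lattice vector, $\eta(|E'|)>0$ in each term. So the sum is orthogonal to $\tau E$, and $\la E,\tau E\ra=\mp\kappa_\Gamma(\beta)\la E,E\ra$.
\end{proof}

\subsection{Normalization of root vectors}
For panels $P,P'$ of $\beta$, let $\kappa(P,P')$ be the product of $\kappa_\Gamma(\beta)$ over the flats $\Gamma\ni\beta$ such that $\Gamma^\perp$ separates $P$ from $P'$ in $\beta^\perp$. Write $\pi_P$ for the orthogonal projection $U_\beta\to\ell_P$.

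\begin{lemma}\label{normalize}
There are root vectors $E_P$ such that $\pi_{P'}E_P=\kappa(P,P')E_{P'}$ for all panels $P,P'$ of the same root. The norm $\la E_P,E_P\ra$ then depends only on the root.
\end{lemma}
\begin{proof}
For adjacent panels, Lemma \ref{flat}(2) says that $\pi_P\pi_{P'}=\kappa(P,P')^2$ on $\ell_P$. For arbitrary panels, Lemma \ref{proj}(2) shows that $\pi_{P'}|_{\ell_P}$ is the composite of the projections between adjacent panels along a generic segment. In particular it is nonzero.

Fix a panel $P_0$ of $\beta$ and a root vector $E_{P_0}$, and put $E_P=\kappa(P_0,P)^{-1}\pi_PE_{P_0}$. Let $P,P'$ be adjacent, with $P_0$ on the same side of their common wall as $P$. A segment from $P_0$ to a point just beyond a generic point of that wall passes through $P$ and ends in $P'$. So $\pi_{P'}E_{P_0}=\pi_{P'}\pi_PE_{P_0}$, which is the required formula for $(P,P')$. The formula for $(P',P)$ follows from $\pi_P\pi_{P'}=\kappa(P,P')^2$. Composing along a segment gives the general case.

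Finally, $\la E_P,E_{P'}\ra$ equals both $\kappa(P,P')\la E_{P'},E_{P'}\ra$ and $\kappa(P,P')\la E_P,E_P\ra$.
\end{proof}

The next proposition is the key step. It compares different occurrences of the same flat.

\begin{proposition}\label{local}
If $\xi$ and $\xi'$ are regular for $\Gamma$, there is an algebra isomorphism $S_\xi\to S_{\xi'}$ that sends $E_{P^\pm(\xi,\beta)}$ to $E_{P^\pm(\xi',\beta)}$ for every $\beta\in\Gamma$ and both signs.
\end{proposition}
\begin{proof}
A small move of $\xi$ in $\Gamma^\perp$ changes neither the panels nor, by Lemma \ref{flat}, the algebra $S_\xi$. So we may assume that $\xi$ and $\xi'$ vanish on no element of $Q$ outside the plane of $\Gamma$. By Lemma \ref{proj}(1), $\pi=\pi_{\xi'}$ restricts to an algebra map $S_\xi\to S_{\xi'}$.

Let $E$ be the root vector of the panel of $\beta$ containing $\xi+\varepsilon\eta$, on either side of $\xi$. Let $P'$ be the panel containing $\xi'+\varepsilon\eta$. We claim that $\pi E\in\ell_{P'}$.

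Take $\mu\in\supp\pi E$, so that $\xi'(\mu)\geq0$. If $\xi'(\mu)>0$, then $(\xi'+\varepsilon\eta)(\mu)>0$ for small $\varepsilon$. If $\xi'(\mu)=0$, then $\xi(\mu)=0$ too, and there are $y\in U_\mu$ and $z\in U_{\beta-\mu}$ with
\[
0\neq\la\pi E,yz\ra=\la E,\pi(y)\pi(z)\ra.
\]
Hence $\mu\in\supp E$, and $\eta(\mu)\geq0$. This proves the claim.

Since $\ell_{P'}\subset S_{\xi'}$, we get $\pi E=\pi_{P'}E=k(\beta)E_{P'}$. Here $k(\beta)$ is the product of $\kappa_{\Gamma'}(\beta)$ over the flats $\Gamma'\ni\beta$, $\Gamma'\ne\Gamma$, such that $\Gamma'^\perp$ separates $\xi$ from $\xi'$ in $\beta^\perp$. It does not depend on the side, and it is symmetric in $\xi$ and $\xi'$.

Thus the graded algebra map $\pi_\xi\pi_{\xi'}$ of $S_\xi$ multiplies $E$ by $k(\beta)^2$. As $S_\xi$ is generated in degrees $\beta_1$ and $\beta_2$,
\[
k(\beta)^2=k(\beta_1)^{2a}k(\beta_2)^{2b}\qquad(\beta=a\beta_1+b\beta_2\in\Gamma).
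\]
All the $k(\beta)$ are powers of $q$, so $k(\beta)=k(\beta_1)^ak(\beta_2)^b$. Dividing $\pi$ by $k(\beta_1)^ak(\beta_2)^b$ in each degree $a\beta_1+b\beta_2$ gives an algebra map with the stated values. It sends a basis to a basis.
\end{proof}

\subsection{The equation}
\begin{theorem}\label{main}
Normalize the root vectors of $U(\chi_0)$ as in Lemma \ref{normalize}.
\begin{enumerate}
\item The PBW monomials of every convex order form a basis of $U(\chi_0)$.
\item For each flat $\Gamma$ with one of its two orders, there is an invertible operator $T_\Gamma$ on $\bigotimes_{\beta\in\Gamma}F_\beta$ such that every flip at $\Gamma$ starting from that order has transition matrix $T_\Gamma\otimes\mathrm{id}$. Up to a rescaling of root vectors, $T_\Gamma$ is the transition matrix of $U(\chi_0|_\Gamma)$. If $|\Gamma|=2$, then $T_\Gamma=1$.
\item Any two sequences of flips with the same ends give the same product of the operators $T_\Gamma$. In particular, \eqref{gte} holds for every sweep.
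\end{enumerate}
\end{theorem}
\begin{proof}
A flip round $\xi$ replaces one of the two bases of $S_\xi$ in Lemma \ref{flat} by the other, in the middle of each monomial. The remaining factors are unchanged. By Proposition \ref{local}, the matrix of this change does not depend on $\xi$.

If $|\Gamma|=2$, then $S_{\xi,\beta_1+\beta_2}$ is one-dimensional, so the Gram determinant $1-\chi_0(\beta_1,\beta_2)^2$ vanishes. Thus $(\beta_1,\beta_2)=0$, and the generators satisfy $xy=\chi_0(\beta_1,\beta_2)yx$. By Lemma \ref{good} they commute. This proves (2).

For the gallery along a generic line $\xi-t\,\htf$, statement (1) is Lemma \ref{slope}. It follows for all convex orders by flips.

Both products in (3) are the transition matrix between the same two bases, so they agree. Finally, let $o_0,\dots,o_k=o_0^{\mathrm{op}}$ be the orders in a sweep. Then $o_k^{\mathrm{op}},\dots,o_0^{\mathrm{op}}$ also leads from $o_0$ to $o_k$. It flips $\Gamma_k,\dots,\Gamma_1$, each starting from its order in $o_0$. This gives \eqref{gte}.
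\end{proof}

By Lemma \ref{twist}, $T_\Gamma$ differs from the corresponding matrix for $\chi_s$ only by diagonal signs on $\bigotimes_{\beta\in\Gamma}F_\beta$. So the nonlocal signs are absorbed by local ones.

\section{Tetrahedron and 3D reflection equations}\label{sec4}
\subsection{Root vectors of types A and B}
Let $\g=\gl(m|n)$ or $\osp(2m+1|2n)$, and put $N=m+n$. The simple roots are $\eb_i-\eb_{i+1}$, together with $\eb_N$ in type B. The parities $p_i$ are arbitrary, and $(\eb_i,\eb_i)=(-1)^{p_i}$. Then
\[
\chi_0(\eb_i,\eb_j)=u_i^{-\delta_{ij}},\qquad u_i=\begin{cases}q&(p_i=0),\\-q^{-1}&(p_i=1).\end{cases}
\]
The arrangement does not depend on the parities. A flat with three roots has $\beta_1=\eb_i-\eb_j$ and $\beta_2=\eb_j\pm\eb_k$. A flat with four roots has $\beta_1=\eb_i-\eb_j$ and $\beta_2=\eb_j$. In both cases $\chi_0(\beta_1,\beta_2)=u_j$.

To obtain exactly the matrices of Section \ref{sec24}, we use the following normalization in place of Lemma \ref{normalize}.

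\begin{proposition}\label{bracket}
There are root vectors $E_P$ with the following property, for every flat and every $\xi$ regular for it. The two panels $P^\pm(\xi,\beta_1)$ have the same vector $x$, and the two panels $P^\pm(\xi,\beta_2)$ have the same vector $y$. The vectors of the roots $\beta_1+\beta_2$ and $\beta_1+2\beta_2$, when these are in the flat, are
\begin{equation}\label{br}
[y,x],\ [y,[y,x]]\quad\text{for }P^+,\qquad[x,y],\ [[x,y],y]\quad\text{for }P^-.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that all $p_i$ are $0$. Take Lusztig's root vectors $T_w(e_i)$, in the convention of \cite[Section 2.4]{Yon21}, and multiply those of the roots $\eb_i+\eb_j$ by $q^{1/2}+q^{-1/2}$. They have the stated property, because the automorphisms $T_i$ satisfy the braid relations \cite[Chapter 39]{Lus93} and give \eqref{br} in rank 2. They equal $e_i$ on all panels of $\alpha_i$.

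For general parities, define formal bracket \emph{expressions for a panel} by three rules.
\begin{enumerate}
\item The letter $e_i$ is an expression for every panel of $\alpha_i$.
\item If $\beta$ is simple in the flat, an expression for one of $P^\pm(\xi,\beta)$ is an expression for the other.
\item If $x,y$ are expressions for $P^+(\xi,\beta_1),P^+(\xi,\beta_2)$, then the brackets \eqref{br} are expressions for the corresponding panels.
\end{enumerate}
Every panel has an expression, by induction on height. Indeed, a non-simple root $\beta$ is non-simple in some flat. Walk in $\beta^\perp$, using (2), to the first wall at which this happens, and then use (3). It remains to prove that two expressions $A,A'$ for one panel have the same value in $U(\chi_0)$.

Put $w_k=1-u_k^2$ and $d=q^{-1}-q$, so that $d=u_k^{-1}-u_k$ for both parities. Define
\[
\nu_{\eb_i-\eb_j}=\prod_{i<k<j}w_k,\qquad\nu_{\eb_i}=\prod_{k>i}w_k,\qquad\nu_{\eb_i+\eb_j}=d\,\nu_{\eb_i}\nu_{\eb_j}.
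\]
In every flat with at least three roots we have $\nu_{\beta_1+\beta_2}=w_j\nu_{\beta_1}\nu_{\beta_2}$. In a flat with four roots we also have
\[
\nu_{\beta_1+2\beta_2}=(1+u_j^{-1})(1-u_j)\,\nu_{\beta_2}\nu_{\beta_1+\beta_2}.
\]
By Lemmas \ref{norms} and \ref{flat} and induction, every expression for a panel $P$ of $\beta$ is therefore a vector of $\ell_P$ of norm $\nu_\beta$. Hence $A'=\pm A$, and $\la A,A'\ra=\pm\nu_\beta$ with the same sign.

Now $\la A,A'\ra$ is the value at $(u_1,\dots,u_N)$ of a Laurent polynomial that does not depend on the parities. At $q=\sqrt{-1}$ we have $q=-q^{-1}$, so all $u_i$ equal $\sqrt{-1}$ whatever the parities. There $w_k=2$ and $d\ne0$, so $\nu_\beta$ takes a nonzero value independent of the parities. The sign is therefore the same as when all $p_i$ are $0$. In that case both $A$ and $A'$ equal the rescaled Lusztig vector, so the sign is $+$.
\end{proof}

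\subsection{The equations of types A and B}
Define
\begin{equation}\label{ABdef}
\sA^{ijk}=\begin{cases}
\hat\sR(u_j)&(p_i=p_j=p_k),\\
\hat\sL(u_j)&(p_i=p_j\neq p_k),\\
\hat\sM(u_j)&(p_i\neq p_j=p_k),\\
\hat\sN(-u_j)&(p_i=p_k\ne p_j),
\end{cases}
\qquad
\sB^{ij}=\begin{cases}
\hat\sJ(u_j)&(p_i=p_j),\\
\hat\sX(u_j)&(p_i\neq p_j).
\end{cases}
\end{equation}

\begin{theorem}\label{AB}
For every choice of parities,
\begin{gather}
\sA^{234}_{123}\sA^{134}_{145}\sA^{124}_{246}\sA^{123}_{356}=\sA^{123}_{356}\sA^{124}_{246}\sA^{134}_{145}\sA^{234}_{123},\label{myte}\\
\sA^{132}_{456}\sA^{123}_{489}\sB^{12}_{3579}\sA^{123}_{269}\sA^{132}_{258}\sB^{13}_{1678}\sB^{23}_{1234}
=\sB^{23}_{1234}\sB^{13}_{1678}\sA^{132}_{258}\sA^{123}_{269}\sB^{12}_{3579}\sA^{123}_{489}\sA^{132}_{456}.\label{mytre}
\end{gather}
In \eqref{myte} the hats may be dropped.
\end{theorem}
\begin{proof}
Use the vectors of Proposition \ref{bracket}, and compare $\chi_0|_\Gamma$ with the table in Section \ref{sec24}. Consider a flip of three roots in which the last root has indices $\{i,j\}$ and the first has indices $\{j,k\}$. Its matrix is $\sA^{ijk}$. A flip of $(\eb_j,\eb_i+\eb_j,\eb_i,\eb_i-\eb_j)$ has matrix $\sB^{ij}$. Flips of two roots have matrix $1$.

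Number the spaces according to the convex orders
\begin{gather*}
\eb_3-\eb_4,\ \eb_2-\eb_4,\ \eb_2-\eb_3,\ \eb_1-\eb_4,\ \eb_1-\eb_3,\ \eb_1-\eb_2;\\
\eb_3,\ \eb_2+\eb_3,\ \eb_2,\ \eb_2-\eb_3,\ \eb_1+\eb_2,\ \eb_1+\eb_3,\ \eb_1,\ \eb_1-\eb_3,\ \eb_1-\eb_2.
\end{gather*}
The subscripts in \eqref{myte} and \eqref{mytre} list the flats with at least three roots in the usual sweeps \cite[Sections 4.3 and 5.3]{Yon21}. The equations follow as in Theorem \ref{main}(3).

In type A, every operator acting on a bosonic space $F_{\eb_i-\eb_j}$ has parameter $u_i^{\pm1}$. So passing to divided powers conjugates all factors by the same diagonal matrix.
\end{proof}

The three diagrams of type A that carried signs in \cite{Yon21} have parities $(0,0,1,1)$, $(1,0,0,1)$ and $(0,1,0,1)$. For them, \eqref{myte} says that each of the following products equals the product of its factors in reverse order:
\begin{gather}
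\sM(-q^{-1})_{123}\,\sM(-q^{-1})_{145}\,\sL(q)_{246}\,\sL(q)_{356},\label{MMLL}\\
\sL(q)_{123}\,\sN(-q)_{145}\,\sN(-q)_{246}\,\sM(q)_{356},\\
\sN(-q)_{123}\,\sL(q)_{145}\,\sM(-q^{-1})_{246}\,\sN(q^{-1})_{356}.
\end{gather}
Equation \eqref{mytre} covers all eight diagrams of type B, including the three that carried signs.

The next corollary answers the question in \cite[Remark 3.3]{Yon21}.

\begin{corollary}\label{BS}
The equation for \eqref{MMLL} implies the Bazhanov--Sergeev equation
\[
\sL(-q)_{351}\sL(-q)_{241}\sL(q)_{456}\sL(q)_{236}=\sL(q)_{236}\sL(q)_{456}\sL(-q)_{241}\sL(-q)_{351}.
\]
\end{corollary}
\begin{proof}
Let $\mathcal O_u$ be the algebra generated by $\mathbf a^\pm$ and $\mathbf k^{\pm1}$ with relations
\[
\mathbf k\mathbf a^\pm=u^{\pm1}\mathbf a^\pm\mathbf k,\qquad\mathbf a^+\mathbf a^-=1-\mathbf k^2,\qquad\mathbf a^-\mathbf a^+=1-u^2\mathbf k^2.
\]
For generic $u$ it acts faithfully on the bosonic Fock space. By \eqref{L}, $\sL(u)$ is a $4\times4$ matrix over $\mathcal O_u$, with
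\[
\sL^{00}_{00}=\sL^{11}_{11}=1,\quad\sL^{01}_{01}=-u\mathbf k,\quad\sL^{10}_{10}=\mathbf k,\quad\sL^{01}_{10}=\mathbf a^-,\quad\sL^{10}_{01}=\mathbf a^+.
\]
The map $\mathbf k\mapsto-u\mathbf k$, $\mathbf a^\pm\mapsto\mathbf a^\mp$ is an isomorphism $\mathcal O_{u^{-1}}\to\mathcal O_u$. It sends $\sM(u^{-1})_{1ij}=\sL(u^{-1})_{ji1}$ to $\sL(u)_{ij1}$. With $u=-q$, it turns \eqref{MMLL} into
\[
\sL(-q)_{231}\sL(-q)_{451}\sL(q)_{246}\sL(q)_{356}.
\]
Now exchange the states $0$ and $1$ in all four fermionic spaces. This exchanges the first two subscripts of each $\sL$. Finally exchange the labels $2$ and $5$.
\end{proof}

\subsection{The case $D(2,1;\alpha)$}
\begin{theorem}\label{D21}
Equation \eqref{Deq} holds for all nonzero $u$ and $v$. The spaces $1,6,7$ are bosonic and the spaces $2,3,4,5$ are fermionic.
\end{theorem}
\begin{proof}
All entries are Laurent polynomials in $u$ and $v$, so we may take these to be independent powers of $q$. For the diagram whose only odd simple root is $\alpha_2$, we have
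\[
\chi_{11}=u^{-2},\quad\chi_{22}=-1,\quad\chi_{33}=v^{-2},\quad\chi_{12}=u,\quad\chi_{23}=v,\quad\chi_{13}=1.
\]
Write $e_{ij}=[e_i,e_j]$. The following order is convex, since it is the order of slopes for $\xi(\alpha_1),\xi(\alpha_2),\xi(\alpha_3)=3,1,0$.
\[
\begin{array}{c|ccccccc}
\text{space}&1&2&3&7&4&5&6\\\hline
\text{root}&\alpha_3&\alpha_2+\alpha_3&\alpha_2&\alpha_1+2\alpha_2+\alpha_3&\alpha_1+\alpha_2+\alpha_3&\alpha_1+\alpha_2&\alpha_1\\
\text{vector}&e_3&e_{23}&e_2&[[e_1,e_{23}],e_2]&[e_1,e_{23}]&e_{12}&e_1
\end{array}
\]
A sweep is given by the flats $123$, $17$, $145$, $275$, $16$, $246$, $76$, $356$, $374$. The value of $\chi$ on the two simple roots is $v$ for $123$ and $145$, $u$ for $246$ and $356$, and $-uv$ for $275$ and $374$.

Consider a flip of three roots whose first and last vectors are $y$ and $x$. By Lemmas \ref{norms} and \ref{flat}, the middle line is spanned by $[x,y]$ before the flip and by $[y,x]$ after it. No other line changes. Applied to the sweep and its reverse, this shows that the vectors in the table span the root lines. We must check that the middle vector is exactly $[x,y]$ at every flip, and that both sequences end with the same vectors.

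For space $4$ this follows from
\[
[e_1,e_{23}]=[e_{12},e_3],\qquad[e_3,e_{12}]=[e_1,e_{32}]
\]
and their images under $\tau$. These hold because $e_1e_3=e_3e_1$.

For space $7$ it follows from $[[e_1,e_{23}],e_2]=[e_{12},e_{32}]$ and its images under $\tau$ and under the symmetry $1\leftrightarrow3$, $u\leftrightarrow v$. Using $e_2^2=0$ and $e_1e_3=e_3e_1$, both sides of this identity expand to
\[
e_1e_2e_3e_2+uv\,e_3e_2e_1e_2+uv\,e_2e_1e_2e_3+u^2v^2e_2e_3e_2e_1-u(1+v^2)\,e_2e_1e_3e_2.
\]
Spaces $2$ and $5$ are each in the middle of only one flat, so there is nothing to check for them.

This proves \eqref{Deq} with hats. The spaces $1,6,7$ meet only operators with parameter $v,u,uv$, respectively, so the hats may be dropped.
\end{proof}

\begin{remark}
If $uv=\pm1$, then \eqref{N} shows that the vacuum of space $7$ is preserved. On it, $\sN(1)_{i7j}$ acts as $(-1)^{n_in_j}$, where $n_i$ is the occupation number of space $i$, and $\sN(-1)_{i7j}$ acts as the identity. So $(u,v)=(q,q^{-1})$ gives the signed identity of \cite[Corollary 4.18]{Yon21}, and $(u,v)=(q,-q^{-1})$ gives the equation for \eqref{MMLL}.
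\end{remark}

\subsection{A formula for the 3D Z}
Put $s=q^{1/2}$ and $[n]_{s,\pm}=s^{1-n}(1-(\pm q)^n)/(1\mp q)$. The operators $\sJ(q)$ and $\sZ(q)$ are obtained from \eqref{rkB} by dividing the monomials on both sides by
\begin{equation}\label{nu}
n_\pm(a,b,c,d)=[a]_{s,\pm}!\,[b]_q!\,[c]_{s,\pm}!\,[d]_q!\,(s+s^{-1})^b,
\end{equation}
evaluated at $(a,b,c,d)$ and at $(i,j,k,l)$. The sign is $+$ for $\sJ$ and $-$ for $\sZ$. Let $\iota=\sqrt{-1}$, and let $\sJ(-q)$ denote the result of the substitution $s\mapsto\iota s$. Define
\begin{gather*}
\varphi=bc+\binom{c+1}2+kl+\binom k2+i(j+k+l),\\
\omega(a,b,c,d)=\binom a2+b^2+\binom c2+d(d-1).
\end{gather*}

\begin{theorem}\label{Zformula}
\[
\sZ(q)^{a,b,c,d}_{i,j,k,l}=(-1)^\varphi\,\iota^{\omega(i,j,k,l)-\omega(a,b,c,d)}\left(\frac{1-q}{1+q}\right)^{b-j}\sJ(-q)^{a,b,c,d}_{i,j,k,l}.
\]
\end{theorem}
\begin{proof}
The bicharacters of $\hat\sJ(-q)$ and $\hat\sZ(q)$ are $(q^{-2},-q,-q^{-1})$ and $(q^{-2},q,-q^{-1})$. They differ by the twist $\sigma(\lambda,\mu)=(-1)^{\lambda_1\mu_2}$, where $\lambda=\lambda_1\alpha_1+\lambda_2\alpha_2$.

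The isomorphism of Lemma \ref{twist} sends $[x,y]$ to $-[x,y]$. It sends each of $[y,x]$, $[[x,y],y]$ and $[y,[y,x]]$ to the bracket of the same name. It therefore multiplies the left monomial in \eqref{rkB} by $(-1)^{bc+\binom c2+c}$, and the right one by $(-1)^{kl+\binom k2+i(j+k+l)}$. So the entries of $\hat\sZ(q)$ are $(-1)^\varphi$ times those of $\hat\sJ(-q)$.

Under $s\mapsto\iota s$ we have
\[
[n]_{s,+}\mapsto\iota^{1-n}[n]_{s,-},\qquad[n]_q\mapsto(-1)^{n-1}[n]_q,\qquad s+s^{-1}\mapsto\iota^{-1}\frac{1-q}{1+q}(s+s^{-1}).
\]
Hence $n_+\mapsto\iota^{-\omega}\bigl(\frac{1-q}{1+q}\bigr)^bn_-$, and the formula follows.
\end{proof}

Together with the known formula for $\sJ$ \cite{KO13}, \cite[Section 3.2]{Yon21}, this gives every entry of $\sZ$ in closed form.

\section{Crystal limit}\label{sec5}
\subsection{The conjecture on the 3D Z}
The entries of $\sJ$ are regular at $s=0$. Their limit is the bijection \cite{BZ01}, \cite[Section 6.1]{Yon21}
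\[
\mathcal J^{a,b,c,d}_{i,j,k,l}=\delta_{a,i+2j+k-x_1}\,\delta_{b,x_1-x_2}\,\delta_{c,2x_2-x_1}\,\delta_{d,j+k+l-x_2},
\]
where $x_1=\min(i+2\min(j,l),k+2l)$ and $x_2=\min(i+\min(j,l),k+l)$. Write $\mathcal R,\mathcal M,\mathcal Y$ for the crystal limits in \cite[Section 6.1]{Yon21}. The limit $\mathcal Y$ is taken after conjugating the third tensor factor of $\sY$ by $[n]_{q^{-1/2}}!$.

Yoneyama proved two identities containing $\sZ$ \cite[Corollaries 5.25 and 5.31]{Yon21}. One is \eqref{tre} with $(R,J)=(\sR,\sZ)$. The other is \eqref{tre}, with nonlocal signs, for the product $\sM_{456}\sM_{489}\sY_{3579}\sM_{269}\sM_{258}\sY_{1678}\sZ_{1234}$. His conjecture is that $\sZ$ tends to a signed bijection $\mathcal Z$, and that both identities hold for $\mathcal R,\mathcal M,\mathcal Y,\mathcal Z$.

\begin{theorem}\label{conj}
The limit $\mathcal Z=\lim_{q\to0}\sZ(q)$ exists, and
\[
\mathcal Z^{a,b,c,d}_{i,j,k,l}=(-1)^\varphi\,\iota^{\omega(i,j,k,l)-\omega(a,b,c,d)}\mathcal J^{a,b,c,d}_{i,j,k,l}\in\{0,\pm1\}.
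\]
Both equations of \cite[Conjecture 6.8]{Yon21} hold.
\end{theorem}
\begin{proof}
The formula follows from Theorem \ref{Zformula}. The nonzero values are $\pm1$ because $\sZ(q)$ is real for $q>0$.

Each entry of the two identities is a finite sum, so we may pass to the limit factor by factor. In the second identity, the third tensor factor of both $\sY$'s is space $7$, and no other operator acts on that space. The conjugation defining $\mathcal Y$ commutes with the signs, and so it preserves the identity.
\end{proof}

\subsection{Arbitrary rank}
Now let $\g$ and $C_0$ be arbitrary, and assume that the invariant form is real-valued. We take all root vectors with coefficients in $\mathbb R(q^a\mid a\in\mathbb R)$, and regard the matrix entries as functions of small $q>0$.

In the \emph{orthonormal normalization}, each $E_P^n$ is divided by a continuous square root of its norm. By Lemma \ref{normalize} and \eqref{power}, we may use the same square root for all panels of a root. So this is a change of basis in each $F_\beta$, and it preserves Theorem \ref{main}.

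\begin{theorem}\label{crystal}
The following are equivalent.
\begin{enumerate}
\item The monomials of each PBW basis can be multiplied by nonzero functions of $q$ so that all transition matrices converge as $q\to+0$.
\item $(\alpha_i,\alpha_j)\leq0$ for all $i\neq j$.
\item In the orthonormal normalization, every $T_\Gamma$ tends to a signed permutation matrix as $q\to+0$.
\end{enumerate}
When they hold, the limit of \eqref{gte} is an equation between signed bijections, without nonlocal signs.
\end{theorem}
\begin{proof}
The argument uses one invariant. If $T$ is a transition matrix, the products
\begin{equation}\label{inv}
T^A_B\,(T^{-1})^B_A
\end{equation}
do not change when the two bases are rescaled.

Clearly (3) implies (1). Assume (1), and let $(\alpha_i,\alpha_j)\ne0$ with $i\ne j$. In degree $\alpha_i+\alpha_j$, a convex order and its reverse have, up to scalars, the bases $\{e_ie_j,[e_j,e_i]\}$ and $\{e_je_i,[e_i,e_j]\}$. We have
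\[
[e_i,e_j]=-\chi_{ij}[e_j,e_i]+(1-\chi_{ij}^2)e_ie_j,
\]
and likewise with $i$ and $j$ exchanged. So the product \eqref{inv} for the two brackets is $\chi_{ij}^2=q^{-2(\alpha_i,\alpha_j)}$. It must stay bounded, which gives (2).

Now assume (2). We prove (3) in three steps.

\emph{Step 1: the simple roots of every flat satisfy $(\beta_1,\beta_2)\leq0$.} Since the diagram is connected, every non-isotropic $\alpha_i$ has positive square length. An isotropic $\alpha_i$ pairs nonpositively with all positive roots.

Two roots with square lengths of opposite signs are orthogonal, because they or their doubles belong to different simple ideals of $\g_{\bar0}$. So a positive root of negative square length pairs nonpositively with every $\alpha_i$, and hence with every positive root.

Suppose the claim fails, and choose a counterexample $\Gamma$ with $\lambda=\beta_1+\beta_2$ of least height. We have just seen that neither $\beta_1$ nor $\beta_2$ has negative square length. Neither has positive square length, because they belong to a common simple system. So both are isotropic, and $(\lambda,\lambda)>0$.

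Then $(\lambda,\alpha_i)>0$ for some $i$, and this $\alpha_i$ has positive square length. It does not lie in $\Gamma$, since otherwise it would equal $\beta_1$ or $\beta_2$. The reflection in $\alpha_i$ therefore maps $\Gamma$ to a flat in $\Phi^+$. It preserves the form and lowers the height of $\lambda$, a contradiction.

\emph{Step 2: for every $T_\Gamma$, the products \eqref{inv} tend to the entries of a permutation matrix.} This is trivial for $|\Gamma|=2$. Otherwise $(\beta_1,\beta_2)<0$ by Step 1. Up to a sign twist, an exchange of generators and a substitution $q\mapsto q^c$ with $c>0$, the algebra $U(\chi_0|_\Gamma)$ is then $U_q^+(G_2)$ or one of the eight algebras of Section \ref{sec24} with $u=q$. A sign twist preserves supports, hence root lines, and so it only rescales the PBW monomials.

In each case some rescaling of the transition matrix tends to a signed permutation matrix. For $\sR$, $\sJ$ and $G_2$, this is the theorem that all PBW bases agree modulo $q$ \cite{Lus90,Sai94}. For $\sL,\sM,\sN,\sX,\sY$ it is \cite[Section 6.1]{Yon21}. For $\sZ$ it is Theorem \ref{conj}. The matrices are finite in each degree, so their inverses converge as well. Invariance of \eqref{inv} gives the assertion.

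\emph{Step 3.} In the orthonormal normalization, $T=T_\Gamma$ relates two orthonormal bases of $S_\xi$, by Lemma \ref{flat}. So $T^{-1}$ is the transpose of $T$, and \eqref{inv} equals $(T^A_B)^2$. By Step 2 and continuity, $T$ tends to a signed permutation matrix.
\end{proof}

Replacing $q$ by $q^{-1}$ changes the sign of the form. So a crystal limit exists at $q=0$ or at $q=\infty$ exactly when the nonzero off-diagonal entries $(\alpha_i,\alpha_j)$ all have the same sign. In types A and B these entries are $(\alpha_{j-1},\alpha_j)=-(\eb_j,\eb_j)$, which gives the following.

\begin{corollary}
In types A and B, in any rank, a crystal limit exists at $q=0$ or $q=\infty$ if and only if no interior node of the Dynkin diagram is isotropic.
\end{corollary}

In rank 3 this is, up to mirror images, the list of \cite[Section 6.2]{Yon21} together with the non-super diagrams. So no change of normalization can enlarge that list. Condition (2) also holds for the distinguished diagrams of $G(3)$ and $F(4)$, and for \eqref{Deq} when $u$ and $v$ are positive powers of $q$.

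\section{Concluding remarks}
The signs in \cite{Yon21} come from the choice of the bicharacter $\chi_s$ within its twist class, and they disappear for $\chi_0$. The equations themselves follow from Proposition \ref{local}: orthogonal projection identifies all occurrences of a flat, as algebras and together with their root vectors.

For $\osp(2|4)$ and $G(3)$ we have not tabulated the scalars by which the normalization of Lemma \ref{normalize} differs from the bracket normalization in each flat. They are determined by finitely many projections in the degrees $\beta\in\Phi^+$.

Two questions are not settled here. The first is whether a twist as in Lemma \ref{good} and a normalization as in Proposition \ref{local} exist for every Nichols algebra of diagonal type with a finite root system. The second, raised in \cite{Yon21}, is whether the theorem of \cite{KOY13} has a super analogue, which would realize the operators $T_\Gamma$ as intertwiners.

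\end{document}
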